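\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\pia}{\pi^{\aone}}
\newcommand{\KMW}{\mathbf K^{MW}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Lr}{L_{\mathrm{ret}}}
\newcommand{\wprod}{\sideset{}{'}\prod}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{\bf $\aone$-fundamental groups, real points, and nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
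\maketitle

\begin{abstract}
We prove that the $\aone$-fundamental group of any smooth $\aone$-connected variety in characteristic zero is locally nilpotent, apart from what is seen by real points. Precisely, an element that dies in the fundamental group of the real points, over every real closure of the base field, lies in a nilpotent normal subgroup. Over $\mathbb C$ this applies to every element.

Over non-real fields, the same mechanism gives a Hilton--Milnor theorem for wedges of the spheres $\Sigma\gm^{\wedge n}$, although these are not $\aone$-simply connected. We use it to decompose the $\aone$-fundamental group of every smooth proper toric variety in terms of spheres, with explicit multiplicities. For flag fans, and for rational surfaces over algebraically closed fields, we decompose all the $\aone$-homotopy groups in this way.
\end{abstract}

\tableofcontents

\section{Introduction}

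The $\aone$-fundamental group is the first obstacle to computing with the $\aone$-homotopy type of a smooth variety. It is non-trivial for every smooth proper $\aone$-connected variety of positive dimension \cite{AM}, and non-abelian already for $\mathbb P^1$ \cite{Mor12}. Van Kampen's theorem presents it by amalgamated products, but these are formed among strongly $\aone$-invariant sheaves, where even free products are hard to describe.

Asok and Doran \cite{AD} computed this group, up to an extension, for smooth proper toric varieties in which each ray of the fan fails to span a cone with at most one other ray. They pointed out that the blow-up of $\mathbb P^n$ at two points is beyond that method \cite[Example 6.9]{AD}. They also recorded the expectation, attributed to Voevodsky and Morel, that $\aone$-connectivity is reflected in the topology of real points \cite[Remark 1.1]{AD}.

Our main result is a precise form of this expectation, valid for \emph{all} smooth $\aone$-connected varieties $X$ over a field $k$ of characteristic zero. Theorem \ref{thm:nil} says that the kernel of
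\[
\pia_1(X)(k)\longrightarrow \prod_R\pi_1(X(R)),
\]
where $R$ runs over the real closures of $k$, is a union of nilpotent normal subgroups. Each of these subgroups acts nilpotently on all the higher $\aone$-homotopy groups. One may view this as a non-abelian counterpart of Pfister's local--global principle for Witt rings. For $k=\mathbb C$ the product is empty, so every finitely generated subgroup of $\pia_1(X)(\mathbb C)$ is nilpotent. The group itself need not be nilpotent (Example \ref{ex:notnil}).

Nilpotence makes these groups computable. Let $X$ be a smooth proper toric variety over a non-real field, with $m$ rays and with N\'eron--Severi torus $T$. Let $c_j$ be the number of $j$-element sets of rays that pairwise span cones, and define $D_n$ by
\[
\prod_{n\ge2}(1-t^n)^{D_n}=\sum_{j\ge0}c_j(-t)^j(1+t)^{m-j}.
\]
Theorem \ref{thm:toric} gives an isomorphism of sheaves of sets
\[
\pia_1(X)\cong T\times\wprod_{n\ge2}\pia_1(\Sigma\gm^{\wedge n})^{D_n},
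\]
where the prime means that almost all coordinates are trivial. If the fan is flag, the same formula holds for the whole loop space of $X$.

\subsubsection*{What happens in topology}
Three classical facts underlie the argument.
\begin{itemize}
\item If the reduced {\bf diagonal} $\Sigma B\to\Sigma B^{\wedge n}$ is null, then commutators with $n$ repeated entries vanish in $[B,\Omega Y]$. This is the basis of Cohen's combinatorial groups \cite{Coh}.
\item The {\bf James} and {\bf Hilton--Milnor} theorems decompose $\Omega\Sigma B$ for connected $B$. They converge because the connectivity of $B^{\wedge n}$ grows with $n$.
\item Loop spaces of {\bf moment-angle complexes} of flag complexes are products of loop spaces of spheres \cite{Sta,Vyl}.
\end{itemize}

\subsubsection*{What happens motivically}
The space $\gm^{\wedge n}$ is $\aone$-disconnected for all $n$, so connectivity gives no convergence. Our substitute is the relation $[a][a]=[-1][a]$ in Milnor--Witt K-theory. It says that a repeated unit can be traded for the point $\rho=-1$ of $\gm$, and inverting $\rho$ amounts to passing to real points \cite{ABEH}.

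We call a point \emph{tame} if, after one suspension, one of its smash powers is divisible by $\rho$. The main work is to show that every element of $\pia_1(X)$ is tame, although in general no explicit generators are available. We first show that the points of open subsets of $\aone$ are tame. We then show that the tame elements form a strongly $\aone$-invariant subsheaf with birational quotient. Such a quotient cannot support a non-trivial covering of a smooth variety.

\begin{rem}
Nilpotence in $\aone$-homotopy theory was introduced by Asok, Fasel and Hopkins \cite{AFH}, who established it for examples such as full flag varieties. Their ``locally nilpotent'' means nilpotent on each stalk. We use the term in its group-theoretic sense, that finitely generated subgroups are nilpotent. For a single sphere, $\pia_1(\Sigma\gm^{\wedge n})$ is studied in the recent preprints \cite{S1,S2}. It is $\KMW_2$ for $n=2$ by Morel's computation, and it is nilpotent of class two for even $n\ge4$ and three for odd $n\ge3$ by \cite{S1}. Our proofs do not use these preprints.
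\end{rem}

\begin{rem}
Wendt \cite{Wen} described the $\aone$-fundamental group of the Cox cover of a toric variety by a van Kampen argument. Hornslien \cite{Hor} studied splittings of motivic moment-angle complexes after suspension. The motivic James and Hilton--Milnor theorems for $\aone$-connected spaces are due to Wickelgren--Williams \cite{WW} and Devalapurkar--Haine \cite{DH}. The latter authors also prove the finite stages of both splittings for arbitrary spaces. What we add is convergence for wedges of smash powers of $\gm$. Our formula for $D_n$ is the counterpart of the topological one in \cite{Vyl}.
\end{rem}

\subsubsection*{Overview of sections}
Section \ref{s:sub} gives a criterion for a subsheaf to be strongly $\aone$-invariant, and shows that the $\aone$-fundamental group of a wedge of spheres is generated by symbols. Section \ref{s:nil} proves the nilpotence theorem. Section \ref{s:hm} proves the Hilton--Milnor theorem. Section \ref{s:toric} treats toric varieties and ends with examples.

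\subsubsection*{Conventions}
The base field $k$ has characteristic zero, and $F$ denotes an arbitrary extension of $k$. A field is \emph{non-real} if $-1$ is a sum of squares in it. Sheaves, torsors and cohomology refer to the Nisnevich topology on smooth $k$-schemes. Sheaves are evaluated on fields and henselian local rings by passing to colimits.

A \emph{space} is an object of the Morel--Voevodsky $\infty$-category $\Spc(k)$ \cite{MV}. Limits, colimits, smash products, the simplicial suspension $\Sigma$ and the loop functor $\Omega$ are taken there. From now on we write $\pi_i$ for $\pia_i$, and ``connected'' for ``$\aone$-connected''. The functor $\Sigma^\infty$ takes values in motivic $S^1$-spectra. We point $\gm$ by $1$, and $\rho:S^0\to\gm$ is the point $-1$. We write $\kappa\{x_1,\dots,x_d\}$ for the henselization of $\kappa[x_1,\dots,x_d]$ at the origin. Every henselian local ring of a smooth $k$-scheme has this form.

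\section{Strongly $\aone$-invariant subsheaves and symbols}\label{s:sub}

We first list the foundational results that we use. We then give a way of building strongly $\aone$-invariant subsheaves from subgroups defined over fields.

\subsubsection*{Recollections}
A sheaf of groups $G$ is \emph{strongly $\aone$-invariant} if $H^0(-,G)$ and $H^1(-,G)$ are $\aone$-invariant. An abelian sheaf is \emph{strictly $\aone$-invariant} if all its cohomology is. Facts (F1)--(F3) and (F5) are due to Morel \cite[Chapters 2, 3, 5--7]{Mor12}; see also \cite{Bac}.

\begin{itemize}
\item[(F1)] For a pointed space, $\pi_1$ is strongly $\aone$-invariant and $\pi_i$ is strictly $\aone$-invariant for $i\ge2$. Conversely, a connected sheaf of spaces with such homotopy sheaves is $\aone$-local. In particular, $\pi_1(\Sigma B)$ is the universal strongly $\aone$-invariant sheaf receiving a pointed map from $B$. Homotopy sheaves of motivic $S^1$-spectra are strictly $\aone$-invariant.
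\item[(F2)] If $G$ is strongly $\aone$-invariant and $U$ is smooth and irreducible, then $G(U)\to G(k(U))$ is injective. Strictly $\aone$-invariant sheaves have no higher cohomology on split tori.
\item[(F3)] We have $\pi_1(\Sigma\gm^{\wedge2})=\KMW_2$, and the point $(a,b)$ has class $[a][b]$. In Milnor--Witt K-theory, $[ab]=[a]+\langle a\rangle[b]$, $[a][a]=[-1][a]$ and $[a^{-1}]=-\langle-1\rangle[a]$.
\item[(F4)] Let $Y$ be a pointed space and $\mathcal O$ a henselian local ring of a smooth scheme. An element of $\pi_0(Y)(\mathcal O)$ that is trivial over the fraction field is trivial. Indeed, it factors through a quotient $U/V$ with $V\subset U$ dense and open, and $U/V$ is connected \cite[Lemma 6.1.4]{Mor05}.
\item[(F5)] (Hurewicz.) A map of simply connected spaces is an equivalence if it becomes one under $\Sigma^\infty$. A connected space with abelian $\pi_1$ and trivial suspension spectrum is contractible.
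\item[(F6)] Colimits in $\Spc(k)$ are stable under pullback \cite[Proposition 3.15]{Hoy}. Smooth schemes are compact, and filtered colimits commute with finite limits.
\end{itemize}

\begin{lem}\label{lem:glue}
Let $G$ be strongly $\aone$-invariant and let $S$ be an essentially smooth scheme with $H^1(S,G)$ trivial. Let $Z\subset\aone_S$ be closed, and let $S'\to\aone_S$ be an \'etale neighborhood of $Z$, or a cofiltered limit of affine such neighborhoods. Then
\[
G(S'\setminus Z)=G(\aone_S\setminus Z)\cdot G(S')=G(S')\cdot G(\aone_S\setminus Z),
\]
and every $G$-torsor on $S'$ that is trivial off $Z$ is trivial.
\end{lem}

\begin{proof}
A torsor on $S'$ with a trivialization off $Z$ glues with the trivial torsor on $\aone_S\setminus Z$. The resulting torsor on $\aone_S$ is trivial, which gives the last assertion. For the factorizations, start with the trivial torsor on $S'$ and the trivialization given by an element of $G(S'\setminus Z)$.
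\end{proof}

\subsubsection*{A criterion}
For a closed point $x$ of $\aone_F$, let $\mathcal O_x$ be the henselian local ring at $x$, and $K_x$ its fraction field.

\begin{lem}\label{lem:crit}
Let $G$ be strongly $\aone$-invariant. Suppose given subgroups $H(F)\subset G(F)$, compatible with field extensions and with filtered unions of fields, that satisfy two conditions.
\begin{enumerate}
\item[(i)] For $\mathcal O=\kappa\{\varpi\}$ with fraction field $K$, reduction maps $G(\mathcal O)\cap H(K)$ into $H(\kappa)$.
\item[(ii)] If $g\in G(F(t))$ lies in $H(K_x)G(\mathcal O_x)$ for all closed points $x\in\aone_F$, then $g\in H(F(t))G(F)$.
\end{enumerate}
Then the sections of $G$ with generic values in $H$ form a strongly $\aone$-invariant subsheaf $H$. Sections of the quotient sheaf $Q=H\backslash G$ are determined by their generic values.
\end{lem}

\begin{proof}
Apply (i) along the flag cut out by a regular system of parameters. This shows that a section with generic values in $H$ has values in $H$ at all points. Hence $H$ is a subpresheaf. It is a sheaf because Nisnevich covers split at generic points. The last assertion follows by lifting two sections of $Q$ locally to $G$.

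Condition (ii) now says that $Q(\aone_F)=Q(F)$. For $U$ irreducible, a section of $Q$ over $\aone_U$ therefore agrees over $\aone_{k(U)}$ with the pullback of its value along the zero section. So it agrees with that pullback everywhere, and $Q$ is $\aone$-invariant. (The proof of \cite{Cho} that $\pi_0$ of an $H$-group is $\aone$-invariant uses a similar reduction.)

An $H$-torsor on $\aone_U$ is a $G$-torsor together with a section of the associated bundle with fiber $Q$. The $G$-torsor is pulled back from $U$. So is the section, because locally on $U$ the bundle is the $\aone$-invariant sheaf $Q$. Thus $H^1(-,H)$ is $\aone$-invariant. The same holds for $H^0(-,H)$, since $H\subset G$.
\end{proof}

\subsubsection*{Generation by symbols}
Let $\mathcal W$ be the class of wedges $A=\bigvee_i\gm^{\wedge n_i}$ in which all \emph{weights} $n_i$ are at least $1$ and each weight occurs finitely often. Units $a_1,\dots,a_{n_i}\in F^\times$ define a point of the $i$-th summand, and hence an element of $\pi_1(\Sigma A)(F)$. We call this element a \emph{symbol} with \emph{entries} $a_1,\dots,a_{n_i}$.

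\begin{prop}\label{prop:symbols}
For $A\in\mathcal W$, the group $\pi_1(\Sigma A)(F)$ is generated by symbols.
\end{prop}

\begin{proof}
Put $G=\pi_1(\Sigma A)$, and let $H(F)$ be the subgroup generated by symbols. We check the conditions of Lemma \ref{lem:crit}. Once this is done, (F1) gives a homomorphism $G\to H$ whose composite with the inclusion is the identity, so $H=G$.

Let $\mathcal O=\kappa\{\varpi\}$ have fraction field $K$. Let $g\in G(K)$ be a word in symbols with entries $\varpi^{m_j}u_j$, where $u_j\in\mathcal O^\times$. Let $g'$ be the same word with each $u_j$ replaced by a unit $u_j'\equiv u_j \pmod\varpi$. We claim that
\begin{equation}\label{eq:rigid}
g'^{-1}g\in\ker\bigl(G(\mathcal O)\to G(\kappa)\bigr).
\end{equation}
Let $U\subset\aone_{\mathcal O}$ be the open set where all the functions $u_j+s(u_j'-u_j)$ are invertible. It contains $\aone_\kappa$ and the sections $s=0,1$. Substituting these functions for the $u_j$ gives $g(s)\in G(U_K)$. By Lemma \ref{lem:glue}, $g(s)=g_1g_2(s)$ with $g_1\in G(\aone_K)=G(K)$ and $g_2\in G(U)$. So $g'^{-1}g=g_2(1)^{-1}g_2(0)$. Since $g_2$ is constant on $\aone_\kappa$, the claim follows.

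For (i), suppose $g\in G(\mathcal O)$ and choose $u_j'\in\kappa^\times$. Then $g'$ comes from a section $\gamma\in G(\kappa[\varpi^{\pm1}])$, and $g'\in G(\mathcal O)$ by \eqref{eq:rigid}. So $\gamma$ extends to $\aone_\kappa$ and is constant. The reduction of $g$ is therefore $\gamma(1)$, which is a word in symbols over $\kappa$.

For (ii) we use Milnor's induction on degrees \cite{Mil}. Let $x$ have the largest degree $d$ among the points where $g$ is not regular, and let $\varpi$ be its minimal polynomial. Write $g=ph$ with $p\in H(K_x)$ and $h\in G(\mathcal O_x)$. In a word for $p$, replace the units $u_j$ by congruent polynomials of degree less than $d$. We get $p'\in H(F(t))$, which is regular at all points of degree at least $d$ other than $x$. By \eqref{eq:rigid}, $p'^{-1}g$ is regular at $x$. After finitely many such steps we reach an element of $G(\aone_F)=G(F)$.
\end{proof}

\section{The nilpotence theorem}\label{s:nil}

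We use the following results of Asok, Bachmann, Elmanto and Hopkins \cite[Theorem 1.1]{ABEH}. The real-\'etale localization $\Lr$ of $\Spc(k)$ takes values in the $\infty$-category of sheaves of spaces on the profinite space of orderings of $k$. For a pointed connected space $Y$,
\begin{equation}\label{eq:ret}
\Lr Y\simeq\colim\bigl(Y\xrightarrow{\rho}\gm\wedge Y\xrightarrow{\rho}\gm^{\wedge2}\wedge Y\to\cdots\bigr).
\end{equation}
The functor $\Lr$ preserves colimits and finite products. For a smooth variety $X$ and an ordering with real closure $R$, we write $X(R)$ for the stalk of $\Lr X$. This is the semialgebraic homotopy type of the set of $R$-points, which for $R=\mathbb R$ is the usual one.

\begin{thm}\label{thm:nil}
Let $X$ be a pointed smooth $\aone$-connected variety over $k$, and put $G=\pi_1(X)$. Suppose that $g\in G(k)$ has trivial image in $\pi_1(X(R))$ for every real closure $R$ of $k$. Then there is an integer $n$ such that, for every extension $F/k$:
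\begin{enumerate}
\item the normal closure of $g$ in $G(F)$ is nilpotent of class less than $n$;
\item the $n$-th power of the augmentation ideal of this normal closure annihilates $\pi_i(X)(F)$ for all $i\ge2$.
\end{enumerate}
In particular, the kernel of $G(k)\to\prod_R\pi_1(X(R))$ is a union of nilpotent normal subgroups, and is locally nilpotent. If $k$ is non-real, this kernel is all of $G(k)$. If $k$ is real closed, the map is surjective.
\end{thm}

Applying the theorem to $X_F$ describes $G(F)$ for every $F$. The proof occupies the rest of the section.

\subsubsection*{Tame points}
Let $B$ be a pointed space over $F$. We regard a point $e\in B(F)$ as a pointed map $S^0\to B$, and we put
\[
e_n=\Sigma e^{\wedge n}:S^1\longrightarrow\Sigma B^{\wedge n}.
\]

\begin{defn}
A pointed map $S^1\to Y$ is \emph{divisible by $\rho$} if it factors up to homotopy through $\Sigma\rho:S^1\to\Sigma\gm$. The point $e$ is \emph{tame} if some $e_n$ is divisible by $\rho$. It is \emph{nil} if some $e_n$ is null.
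\end{defn}

The classes divisible by $\rho$ form a subgroup of $\pi_1(Y)(F)$, namely the image of $[\Sigma\gm,Y]$. They are stable under composition with maps $Y\to Y'$. For any other point $e':S^0\to B'$, the map $\Sigma(e^{\wedge n}\wedge e')$ factors through $e_n$. So it is divisible by $\rho$, or null, whenever $e_n$ is.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item A pointed map $f$ sends tame points to tame points. If $\Sigma f$ has a retraction and $f(e)$ is tame, then $e$ is tame.
\item If $e\in B(F)$ and $e'\in B'(F)$ are tame, then so is $(e,e')\in(B\times B')(F)$.
\item A tame point that becomes null in $\Lr B$ is nil. In particular, tame points over non-real fields are nil.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is clear. For the second, $\Sigma f^{\wedge n}$ has a retraction, obtained by treating one factor at a time.

For (2), apply the natural splitting $\Sigma(B\times B')\simeq\Sigma(B\vee B'\vee(B\wedge B'))$ to each of the $n$ factors of
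\[
\Sigma(e\times e')^{\wedge n}:\Sigma(S^0\times S^0)^{\wedge n}\longrightarrow\Sigma(B\times B')^{\wedge n}.
\]
The source is a wedge of $3^n$ circles, and the map becomes a wedge of maps $\Sigma(e^{\wedge a}\wedge e'^{\wedge b})$ with $a+b\ge n$. For large $n$, each of these is divisible by $\rho$. The class $(e,e')_n$ is the image of an element of the fundamental group of the source, which is the free group on the circles. So it is divisible by $\rho$ too.

For (3), write $e_n=\varphi\circ\Sigma\rho$. For any point $c:S^0\to C$ we have
\[
\Sigma(e^{\wedge n}\wedge c)=(\varphi\wedge C)\circ\Sigma(\rho\wedge c).
\]
Using this $m$ times and permuting factors, we see that $e_{nm+1}$ factors through $\Sigma(\rho^{\wedge m}\wedge e)$. By hypothesis $e_1$ is null in $\Lr\Sigma B$. By \eqref{eq:ret} and compactness, $\Sigma(\rho^{\wedge m}\wedge e)$ is null for some $m$.
\end{proof}

\begin{prop}\label{prop:line}
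Let $V\subset\aone_F$ be an open subset, pointed by a rational point. Then every $v\in V(F)$ is tame.
\end{prop}

\begin{proof}
We argue for all $F$ at once, by induction on the largest degree of a point of $\aone_F\setminus V$. The case $V=\aone$ is trivial.

Suppose $V=V'\cap V''$ with $V'\cup V''=\aone$. The homotopy pushout of $V'\leftarrow V\to V''$ is contractible. Hence the difference of the two inclusions is an equivalence $\Sigma V\to\Sigma V'\vee\Sigma V''$. This equivalence factors through $\Sigma V\to\Sigma(V'\times V'')$, so the latter map has a retraction. By Lemma \ref{lem:tame}(1) and (2), it suffices to treat $V'$ and $V''$. We may thus assume that $V=\aone\setminus\{x\}$ for a closed point $x$.

If $x$ is rational, then $V\cong\gm$ as pointed schemes. By (F3), $v_2=[v][v]=[-1][v]$, which is divisible by $\rho$.

Otherwise, let $L$ be the residue field of $x$ and let $p:\Spec L\to\Spec F$ be the projection. Homotopy purity \cite[\S3, Theorem 2.23]{MV} gives $\Sigma V\simeq\aone/V\simeq p_\sharp(\Sigma\gm)$. Hence
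\[
\Sigma V\wedge Y\simeq p_\sharp(\gm\wedge\Sigma Y_L),
\]
naturally in pointed spaces $Y$ over $F$. All points of $\aone_L\setminus V_L$ have degree less than $[L:F]$. By induction, some $v_n$ factors through $\Sigma\rho$ over $L$. Applying $p_\sharp(\gm\wedge-)$, we find that
\[
\Sigma V\wedge v^{\wedge n}:\Sigma V\to\Sigma V\wedge V^{\wedge n}
\quad\text{factors over $F$ through}\quad
\Sigma V\wedge\rho:\Sigma V\to\Sigma V\wedge\gm .
\]
Precomposing with $\Sigma v$ shows that $v_{n+1}$ factors through $\Sigma(v\wedge\rho)$. This last map is divisible by $\rho$.
\end{proof}

\subsubsection*{The tame subsheaf}
A strongly $\aone$-invariant sheaf is itself a pointed space, so it makes sense to ask whether its elements are tame.

\begin{prop}\label{prop:birational}
Let $G$ be any strongly $\aone$-invariant sheaf of groups. The tame elements define a strongly $\aone$-invariant normal subsheaf $H\subset G$. The quotient $Q=G/H$ is birational: $Q(X)\to Q(U)$ is bijective whenever $U$ is a dense open subset of a smooth scheme $X$.
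\end{prop}

\begin{proof}
\emph{Step 1: the subsheaf.} Multiplication, inversion and conjugation are pointed maps. So the tame elements form a normal subgroup $H(F)\subset G(F)$, by Lemma \ref{lem:tame}. Compatibility with filtered unions follows from compactness.

Let $C$ be the cofiber of $\rho$. The cofiber sequence $C\to S^1\to\Sigma\gm$ shows that a class in $\pi_1(Y)$ is divisible by $\rho$ exactly when its image in $\pi_0$ of the internal pointed mapping space $\underline{\mathrm{Map}}(C,Y)$ is trivial. Take $Y=\Sigma G^{\wedge n}$ and apply (F4). If $g\in G(\kappa\{\varpi\})$ and $g_n$ is divisible by $\rho$ over the fraction field, then it is divisible by $\rho$ over $\kappa\{\varpi\}$, and hence over $\kappa$. This is condition (i) of Lemma \ref{lem:crit}.

Now let $\gamma\in G(V)$, where $V\subset\aone_F$ is open, and let $a\in V(F)$. The map $\gamma\cdot\gamma(a)^{-1}:(V,a)\to G$ is pointed. Apply Proposition \ref{prop:line} to the point $t$ of $V_{F(t)}$. This gives
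\begin{equation}\label{eq:const}
\gamma(t)\gamma(a)^{-1}\in H(F(t)).
\end{equation}
As $F$ is infinite, we get $G(F(t))=H(F(t))G(F)$. So condition (ii) holds, and $H$ is strongly $\aone$-invariant.

\emph{Step 2: for $\mathcal O=\kappa\{x_1,\dots,x_d\}$, every $H$-torsor over $\mathcal O[x_1^{-1}]$ is trivial.} For $d=1$ this ring is a field, so let $d>1$. The torsor is trivial off the zero locus of some $f\in\mathcal O$ prime to $x_1$, and we may assume that $f$ is not a unit. After a linear change of $x_2,\dots,x_d$, we have $f(0,\dots,0,x_d)\ne0$.

Put $\mathcal O'=\kappa\{x_1,\dots,x_{d-1}\}$. By Weierstrass preparation for henselian power series, we may take $f$ to be a distinguished polynomial in $\mathcal O'[x_d]$. Then $\mathcal O$ is the henselization of $\mathcal O'[x_d]$ along $(f)$. By induction, Lemma \ref{lem:glue} applies with $S=\Spec\mathcal O'[x_1^{-1}]$ and $Z=V(f)$. So the torsor is trivial.

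\emph{Step 3: $Q(\mathcal O)\to Q(\mathcal O[x_1^{-1}])$ is surjective.} By Step 2, an element of the target lifts to some $g\in G(\mathcal O[x_1^{-1}])$. Put $\mathcal O''=\kappa\{x_2,\dots,x_d\}$, so that $\mathcal O$ is the henselization of $\mathcal O''[x_1]$ along $(x_1)$. Lemma \ref{lem:glue} gives $g=h\gamma$ with $h\in G(\mathcal O)$ and $\gamma\in G(\mathcal O''[x_1^{\pm1}])$. By \eqref{eq:const} over the fraction field of $\mathcal O''$, the sections $\gamma$ and $\gamma(1)$ agree modulo $H$. Thus $g$ has the same image in $Q$ as $h\gamma(1)\in G(\mathcal O)$.

\emph{Step 4: birationality.} Injectivity is part of Lemma \ref{lem:crit}. Given $q\in Q(U)$, enlarge $U$ to the largest open set to which $q$ extends. Suppose that $X\setminus U$ has a generic point $z$, with henselian local ring $\mathcal O=\kappa\{x_1,\dots,x_d\}$. Then $\Spec\mathcal O[x_1^{-1}]$ maps into $U$. By Step 3, $q$ extends to an \'etale neighborhood of $z$. This extension agrees with $q$ over $U$, because the two agree generically. After shrinking, the neighborhood is an isomorphism over a neighborhood of $z$ in the reduced scheme $X\setminus U$. Nisnevich gluing then extends $q$ across $z$, a contradiction.
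\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:nil}}
\begin{proof}
Let $H\subset G=\pi_1(X)$ be the tame subsheaf, and let $P\to X$ be the universal $G$-torsor. The $G/H$-torsor $P/H$ has a section over a dense open subset of $X$. By Proposition \ref{prop:birational}, this section extends uniquely on any cover that trivializes $P$. So it extends to $X$. Thus $X\to BG$ lifts to the $\aone$-local space $BH$. Since $X\to BG$ induces the identity on $\pi_1$, we conclude that $H=G$. In other words, every element of $G$ is tame.

Since $X$ is connected, it is the bar construction on the group $\Omega X$. As $\Lr$ preserves colimits and finite products, $\Lr\Omega X\simeq\Omega\Lr X$. Lift $g$ to a point of $\Omega X$. By hypothesis, its image in $\Lr\Omega X$ is null on every stalk. It is therefore null, because the space of orderings is profinite. Hence $g$ is null in $\Lr G$. By Lemma \ref{lem:tame}(3), $g_n$ is null for some $n$.

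By (F1), it follows that every pointed map from $G_F^{\wedge n}$ to a strongly $\aone$-invariant sheaf over $F$ sends $(g,\dots,g)$ to the identity. Fix $c_1,\dots,c_n\in G(F)$ and signs, and put $y_j'=c_jy_j^{\pm1}c_j^{-1}$. For $\alpha\in\pi_i(X)(F)$ with $i\ge2$, consider the maps
\[
(y_1,\dots,y_n)\longmapsto[\dots[[y_1',y_2'],y_3'],\dots,y_n'],
\qquad
(y_1,\dots,y_n)\longmapsto(y_1'-1)\cdots(y_n'-1)\alpha .
\]
Both are trivial when some $y_j=1$, so both factor through $G_F^{\wedge n}$. Hence both vanish at $(g,\dots,g)$, which proves (1) and (2). By Fitting's theorem, a product of finitely many nilpotent normal subgroups is nilpotent. This gives local nilpotence of the kernel.

Finally, let $k$ be real closed. The functor $\Lr$ is obtained by iterating real-\'etale sheafification and the singular construction. Every real-\'etale cover of $\Spec k$ has a section, so neither operation creates new components over $\Spec k$. Thus $\pi_0(\Omega X)(k)\to\pi_0(\Lr\Omega X)$ is surjective.
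\end{proof}

\begin{rem}
Let $k=\mathbb R$, and suppose that $\pi_1(X(\mathbb R))$ has no non-trivial nilpotent normal subgroup. This holds, for instance, for the blow-up of $\mathbb P^2$ at two or more real points. Then $\pi_1(X(\mathbb R))$ can be recovered from the abstract group $\pia_1(X)(\mathbb R)$. It is the quotient by the union of all nilpotent normal subgroups.
\end{rem}

\section{Loop spaces of wedges of spheres}\label{s:hm}

From now on $k$ is non-real. For $A=\bigvee_i\gm^{\wedge n_i}\in\mathcal W$, put $a(t)=\sum_it^{n_i}$. The \emph{weak product} $\prod'$ of a sequence of pointed spaces is the colimit of its finite partial products.

\begin{thm}\label{thm:hm}
Let $A\in\mathcal W$, and define $d_n$ by $\prod_{n\ge1}(1-t^n)^{d_n}=1-a(t)$. There is an equivalence
\[
\wprod_{n\ge1}(\Omega\Sigma\gm^{\wedge n})^{d_n}\xrightarrow{\ \sim\ }\Omega\Sigma A,
\]
given by multiplying, in a suitable order, the loops of certain maps $\Sigma\gm^{\wedge n}\to\Sigma A$.
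\end{thm}

We will split off one sphere at a time, as in the classical proof. Two points need new arguments. One is that the James construction still models $\Omega\Sigma A$ after suspension. The other is that nothing is left in the limit.

\subsubsection*{Symbols with restricted entries}
For a subgroup $\Lambda\subset F^\times$, let $\Gamma(A,\Lambda)\subset\pi_1(\Sigma A)(F)$ be the subgroup generated by the symbols with entries in $\Lambda$.

\begin{lem}\label{lem:entries}
\begin{enumerate}
\item These symbols generate $\Gamma(A,\Lambda)$ as a monoid.
\item If $\Lambda$ is finitely generated, there is an $N$ such that $\Gamma(A,\Lambda)=1$ whenever all weights of $A$ are at least $N$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $A=\gm^{\wedge n}$. Write $\theta(a_1,\dots,a_n)$ for symbols. If $n\ge2$, fixing all but two entries gives a homomorphism $\KMW_2(F)\to\pi_1(\Sigma A)(F)$. So the relations of $\KMW_2$ hold in any two positions.

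(1) It suffices to show that $\theta(a_1,a_2,\dots)\theta(a_1^{-1},a_2,\dots)$ has finite order. The element $1-\langle-1\rangle\in GW(k)$ is torsion, because $k$ is non-real. For $n\ge2$, the product is the image of $(1-\langle-1\rangle)[a_1][a_2]$, so we are done.

For $n=1$, the pointed map $(a,b)\mapsto\theta(a)\theta(b)\theta(ab)^{-1}$ induces a homomorphism from $\KMW_2$. It sends $[a][a^{-1}]=-\langle-1\rangle[-1][a]$ to $\theta(a)\theta(a^{-1})$. Now $(1+\langle-1\rangle)[-1]=[1]=0$, so $2[-1]=(1-\langle-1\rangle)[-1]$ is torsion.

(2) Let $\Lambda_0$ be a finite generating set of $\Lambda$ that is closed under inversion. By (F3),
\[
[ab][c]=[a][c]+[b][ac]-[b][a].
\]
So every $[a][c]$ with $a,c\in\Lambda$ is an integral combination of elements $[a'][c']$ with $a'\in\Lambda_0$ and $c'\in\Lambda$. Apply this in positions $(1,2),(2,3),\dots$ in turn. We find that $\Gamma(A,\Lambda)$ is generated by symbols whose first $n-1$ entries lie in $\Lambda_0$.

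By Proposition \ref{prop:line} and Lemma \ref{lem:tame}(3), there is an $m$ such that $\Sigma b^{\wedge m}$ is null for all $b\in\Lambda_0$. If $n>m|\Lambda_0|$, each of our generating symbols has an entry repeated $m$ times. It is therefore trivial.
\end{proof}

\subsubsection*{The James construction}
Regard $A$ as a presheaf of pointed sets. Let $J=J(A)$ be the free monoid on $A$ with the base point as unit, and let $J_N\subset J$ consist of the words of length at most $N$. Then $J$ is also the free $E_1$-monoid on the pointed space $A$, so there is a canonical map $J\to\Omega\Sigma A$.

\begin{prop}\label{prop:james}
For $A\in\mathcal W$, the canonical map $\Sigma J(A)\to\Sigma\Omega\Sigma A$ is an equivalence.
\end{prop}

Over $\mathbb R$ this fails, since the real realization of $J(\gm)\to\Omega\Sigma\gm$ is the inclusion $\mathbb N\subset\mathbb Z$.

\begin{proof}
Put $\Omega=\Omega\Sigma A$ and $G=\pi_0\Omega$. By Proposition \ref{prop:symbols} and Lemma \ref{lem:entries}(1), the map $J(F)\to G(F)$ is surjective for every $F$.

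\emph{Step 1: the ring map $\iota:\Sigma^\infty_+J\to\Sigma^\infty_+\Omega$ is an equivalence.} Let $E$ be any $E_1$-ring in motivic $S^1$-spectra, and let $\nu:G\to\pi_0E$ be a map of sheaves of multiplicative monoids. Put
\[
M(E,\nu)=\Omega^\infty E\times_{\pi_0E}G.
\]
This is a grouplike $E_1$-monoid in sheaves, and its classifying space is $\aone$-local by (F1). So $E_1$-maps $\Omega\to M(E,\nu)$ are the same as pointed maps $A\to M(E,\nu)$.

First take $E=\Sigma^\infty_+J$. This is the tensor algebra $\bigoplus_{r\ge0}\Sigma^\infty A^{\wedge r}$, and $A$ maps to it by $a\mapsto1+\bar a$. Write $\pi_0E=\mathbb Z\oplus I$, where $I=\bigoplus_{r\ge1}I_r$. The groups $1+I/I_{>N}$ are iterated central extensions of the sheaves $I_r$, so they are strongly $\aone$-invariant. By (F1), we obtain a homomorphism $G\to1+\prod_rI_r$. The generic value of a section of $G$ comes from $J$. By (F2), almost all components of the image of that section vanish. We have thus constructed
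\begin{equation}\label{eq:magnus}
\nu:G\longrightarrow1+I\subset\pi_0E .
\end{equation}
The map $A\to M(E,\nu)$ now extends to $\Omega$. It yields a ring map $\sigma:\Sigma^\infty_+\Omega\to E$ with $\sigma\iota\simeq\mathrm{id}$.

Next take $E'=\Sigma^\infty_+\Omega$. The ring maps $\mathrm{id}$ and $\iota\sigma$ correspond to two $E_1$-maps $\Omega\to\Omega^\infty E'$ that agree on $A$. They induce the same map $\nu':G\to\pi_0E'$, since by (F2) this can be checked over fields. So both lift to $M(E',\nu')$, and the lifts agree on $A$. The lifts are therefore homotopic, and $\iota\sigma\simeq\mathrm{id}$.

\emph{Step 2: each $\Sigma J_N\to\Sigma\Omega$ has a retraction.} Consider the spans
\[
J_{N-1}\leftarrow A\times J_{N-1}\to J_N,\qquad\Omega\leftarrow A\times\Omega\to\Omega,
\]
formed by projection and multiplication. Both have contractible homotopy pushout. The first pushout is sectionwise a tree. The second is the path fibration of $\Sigma A$, by (F6); compare \cite[\S2]{DH}.

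For pointed $Y$, the cofiber of the projection $A\times Y\to Y$ is naturally $\Sigma A\wedge Y_+\simeq\Sigma A\vee(A\wedge\Sigma Y)$. Hence $\Sigma J_N\to\Sigma\Omega$ is identified with
\[
\Sigma A\vee(A\wedge\Sigma J_{N-1})\longrightarrow\Sigma A\vee(A\wedge\Sigma\Omega).
\]
The claim follows by induction, starting from $J_0=*$.

\emph{Step 3: conclusion.} By Step 2, $\pi_1(\Sigma J)=\bigcup_N\pi_1(\Sigma J_N)$ is a subsheaf of $\pi_1(\Sigma\Omega)$. Take a section of $G$ over an irreducible scheme. Its image in $\pi_1(\Sigma\Omega)$ lies generically in some $\pi_1(\Sigma J_N)$. As that subsheaf is a retract, the image lies in it globally, by (F2). So the universal map $G\to\pi_1(\Sigma\Omega)$ factors through $\pi_1(\Sigma J)$. By (F1), the two fundamental sheaves are equal. Call this sheaf $\pi$.

For $B=J$ or $B=\Omega$, the universal cover of $\Sigma B$ is the pushout of a span $\pi\leftarrow B\times\pi\to\pi$, by (F6). Step 1 shows that the map between the two covers is a stable equivalence. By (F5), it is an equivalence.
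\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:hm}}
\begin{proof}
Put $A_0=A$. Given $A_j\ne*$, write $A_j=S_j\vee B_j$, where $S_j$ is a single summand of least weight $w_j$. Put
\[
A_{j+1}=\bigvee_{r\ge0}B_j\wedge S_j^{\wedge r}\in\mathcal W .
\]
By (F6), the fiber of $\Sigma A_j\to\Sigma S_j$ is $\Sigma B_j\wedge(\Omega\Sigma S_j)_+$. Proposition \ref{prop:james} and the classical splitting of $\Sigma J(S)$ give
\begin{equation}\label{eq:split}
\Sigma B_j\wedge(\Omega\Sigma S_j)_+\simeq\Sigma B_j\wedge J(S_j)_+\simeq\Sigma A_{j+1}.
\end{equation}
The second equivalence is defined for arbitrary pointed sets $B_j$ and $S_j$, and is natural in them.

Put $\Omega_j=\Omega\Sigma A_j$. The fibration has a section, so multiplication gives $\Omega\Sigma S_j\times\Omega_{j+1}\simeq\Omega_j$. Let $q_j:\Omega_j\to\Omega_{j+1}$ be the resulting projection.

The generating series satisfy $1-a_j(t)=(1-t^{w_j})(1-a_{j+1}(t))$. Each step removes one summand of least weight and adds only summands of larger weight. So either the process stops, in which case we are done, or $w_j\to\infty$. In both cases exactly $d_n$ of the $w_j$ equal $n$. Taking the colimit of the product decompositions gives a fiber sequence
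\[
\wprod_j\Omega\Sigma S_j\longrightarrow\Omega_0\longrightarrow C:=\colim_j\Omega_j .
\]
It remains to show that $C$ is contractible.

We claim that $q_j$ maps $\Gamma(A_j,\Lambda)$ into $\Gamma(A_{j+1},\Lambda)$. An element of $\Gamma(A_j,\Lambda)$ can be written as
\[
s\cdot\prod_is_ib_i^{\pm1}s_i^{-1},
\]
where $s,s_i\in\Gamma(S_j,\Lambda)$ and the $b_i$ are symbols of $B_j$ with entries in $\Lambda$. Its image under $q_j$ is the second factor. By Lemma \ref{lem:entries}(1), both $s_i$ and $s_i^{-1}$ are positive words in symbols with entries in $\Lambda$. So $s_ib_is_i^{-1}$ is the class of a point of $B_j\wedge J(S_j)_+$ with entries in $\Lambda$. Now apply the naturality of \eqref{eq:split} to the pointed subsets of $B_j(F)$ and $S_j(F)$ with entries in $\Lambda$. This shows that the class lies in $\Gamma(A_{j+1},\Lambda)$, as claimed.

By Proposition \ref{prop:symbols}, each element of $\pi_0\Omega_0(F)$ lies in $\Gamma(A,\Lambda)$ for some finitely generated $\Lambda$. By the claim and Lemma \ref{lem:entries}(2), it becomes trivial in $\pi_0\Omega_j(F)$ for large $j$. By (F2), the same holds for sections of $\pi_0\Omega_0$ over any smooth scheme. Since each $\Omega_0\to\Omega_j$ has a section, $C$ is connected. Moreover $\pi_1(C)$ is abelian, being a colimit of fundamental groups of loop spaces.

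Let $T$ be a split torus. Any map $T\to\Omega_0$ lands in the identity component of $\Omega_j$ for large $j$. It is then null in $\Omega_j$, by the vanishing of cohomology in (F2). By Proposition \ref{prop:james},
\[
\Sigma^\infty\Omega_0\simeq\bigoplus_{r\ge1}\Sigma^\infty A^{\wedge r}.
\]
This is a direct sum of spheres. The inclusion of each sphere factors through $\Sigma^\infty_+T$, for a map from a split torus $T$ to $J(A)$ given by a word in symbols. Hence $\Sigma^\infty\Omega_0\to\Sigma^\infty C$ is null. This map is also surjective on homotopy sheaves, again because each $\Omega_0\to\Omega_j$ has a section. So $\Sigma^\infty C=0$, and $C$ is contractible by (F5).
\end{proof}

\section{$\aone$-homotopy groups of smooth toric varieties}\label{s:toric}

We keep the assumption that $k$ is non-real. The plan is to build the Cox cover as a tower of split fibrations whose fibers are wedges of spheres.

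\subsubsection*{Complements of coordinate subspaces}
Let $K$ be a simplicial complex on a finite vertex set. For a set $I$ of vertices, let $Z_I\subset\A^I$ consist of the points whose set of vanishing coordinates is a face of $K$. We point $Z_I$ by $(1,\dots,1)$, and we put
\[
u_I(t)=\sum_{\sigma\in K,\ \sigma\subset I}(-t)^{|\sigma|}(1+t)^{|I|-|\sigma|}.
\]
For $J\subset I$, the projection $Z_I\to Z_J$ has a section, obtained by setting the other coordinates equal to $1$. Let $Y_{I,J}$ be its fiber in $\Spc(k)$.

The inclusion $\gm^I\to Z_I$ is null as a pointed map. To see this, move the coordinates linearly to $1$, one at a time. Recall that $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face.

\begin{prop}\label{prop:tower}
Suppose that $K$ is flag and $I=J\sqcup\{v\}$. Then $Y_{I,J}\simeq\Sigma A$ for some $A\in\mathcal W$ with $1-a(t)=u_I/u_J$.
\end{prop}

\begin{proof}
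Let $L\subset J$ be the set of neighbors of $v$, and put $W=Z_L\times\gm^{J\setminus L}\subset Z_J$. Since $K$ is flag, $Z_I$ is the union of the open sets $Z_J\times\gm$ and $W\times\aone$. Their intersection is $W\times\gm$. Let $\Phi$ be the fiber of $W\to Z_J$. By (F6), $Y_{I,J}$ is the pushout of $\gm\leftarrow\Phi\times\gm\to\Phi$, that is,
\[
Y_{I,J}\simeq\Sigma\gm\wedge\Phi .
\]
Taking fibers over $Z_L$ identifies $\Phi$ with the fiber of $\gm^{J\setminus L}\to Y_{J,L}$. This map factors through $Z_{J\setminus L}$, so it is null. Therefore
\[
\Phi\simeq\gm^{J\setminus L}\times\Omega Y_{J,L}.
\]

Say that a pointed space $B$ \emph{has series} $1+b(t)$ if $\Sigma B\simeq\Sigma B'$ for some $B'\in\mathcal W$ with generating series $b(t)$. Series multiply under products, and $\gm$ has series $1+t$. For $A'\in\mathcal W$, the space $\Omega\Sigma A'$ has series $1/(1-a'(t))$, by Proposition \ref{prop:james}.

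Choose a chain $L=J_0\subset\dots\subset J_r=J$ that adds one vertex at a time. The sections give $\Omega Y_{J,L}\simeq\prod_i\Omega Y_{J_{i+1},J_i}$. By induction on $|I|$, this space has series $u_L/u_J$. Hence $Y_{I,J}\simeq\Sigma A$, where
\[
1-a(t)=1+t-t(1+t)^{|J\setminus L|}\,u_L/u_J .
\]
Sorting the faces in $I$ according to whether they contain $v$ gives
\[
u_I=(1+t)u_J-t(1+t)^{|J\setminus L|}u_L ,
\]
which completes the proof.
\end{proof}

\subsubsection*{The main computation}
Let $X$ be a smooth proper toric variety under a split torus. Let $K$ be the simplicial complex of its fan, with $m$ vertices. Write $Z\subset\A^m$ for the space $Z_I$ attached to the full vertex set. Cox's construction makes $Z$ a torsor over $X$ under the torus $T$ dual to $\operatorname{Pic}(X)$; see \cite{Cox} and \cite[\S5]{AD}.

\begin{thm}\label{thm:toric}
Let $c_j$ be the number of $j$-element sets of pairwise adjacent vertices of $K$, with $c_0=1$. Define $D_n$ by
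\[
\prod_{n\ge2}(1-t^n)^{D_n}=\sum_{j\ge0}c_j(-t)^j(1+t)^{m-j}.
\]
\begin{enumerate}
\item The sheaf $\pi_1(Z)$ contains $D_n$ subgroups isomorphic to $\pi_1(\Sigma\gm^{\wedge n})$, for each $n\ge2$. These can be ordered so that every element of $\pi_1(Z)(F)$ is uniquely a finite ordered product of elements of these subgroups. As sheaves of sets,
\[
\pi_1(X)\cong T\times\pi_1(Z)\cong T\times\wprod_{n\ge2}\pi_1(\Sigma\gm^{\wedge n})^{D_n}.
\]
\item If $K$ is flag, then
\[
\Omega X\simeq T\times\wprod_{n\ge2}(\Omega\Sigma\gm^{\wedge n})^{D_n}.
\]
In particular, $\pi_i(X)\cong\bigoplus_{n\ge2}\pi_i(\Sigma\gm^{\wedge n})^{\oplus D_n}$ for all $i\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $BT$ is $\aone$-local, $T\to Z\to X$ is a fiber sequence. The first map factors through $\gm^m$, so it is null. Hence $\Omega X\simeq T\times\Omega Z$.

Suppose that $K$ is flag, and add the vertices one at a time. By Proposition \ref{prop:tower}, $\Omega Z$ is a finite product of spaces $\Omega\Sigma A$. The corresponding series $1-a(t)$ multiply to $u_I(t)$, where $I$ is the full vertex set. This polynomial is the right side of the formula defining $D_n$, and it has no linear term. Theorem \ref{thm:hm} now gives (2), and also (1) in the flag case.

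In general, let $K'$ be the flag complex with the same edges as $K$, and let $Z'\supset Z$ be the corresponding open subset of $\A^m$. Every face of $K'$ that is not in $K$ has at least three vertices. So $Z'\setminus Z$ has codimension at least $3$. Both $Z$ and $Z'$ are connected \cite[Lemma 2.15]{AD}. The excision theorem of Asok and Doran \cite[Theorem 4.1 and its proof]{AD} then gives $\pi_1(Z)\cong\pi_1(Z')$. The previous paragraph applies to $Z'$, since it used only that the complex is flag.
\end{proof}

As with Hilton's theorem in topology, the homotopy groups of spheres are an input here, and we do not compute them.

\subsection*{Examples}

\begin{ex}
Suppose that each ray fails to be adjacent to at most one other ray, and that there are $r$ non-adjacent pairs. The polynomial in Theorem \ref{thm:toric} is then $(1-t^2)^r$. We recover the $r$ copies of $\KMW_2$ in \cite[Theorem 6.4]{AD}.
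\end{ex}

\begin{ex}
Let $X$ be the blow-up of $\mathbb P^d$, with $d\ge3$, at two torus-fixed points. Four of the rays span a path in $K$, and each remaining ray is adjacent to all others. The polynomial is $(1+t)^2(1-2t)$. So the kernel of $\pi_1(X)\to\gm^3$, which was left undescribed in \cite[Example 6.9]{AD}, has multiplicities
\[
D_2=3,\qquad D_n=\frac1n\sum_{e\mid n}\mu(e)\,2^{n/e}\quad(n\ge3).
\]
\end{ex}

\begin{ex}
Let $k$ be algebraically closed, and let $X$ be a smooth proper rational surface of Picard number $\ell\ge2$. By the classification of Asok and Morel \cite[\S3.2]{AM}, $X$ is $\aone$-weakly equivalent to a toric surface. The complex $K$ is then a cycle of length $\ell+2$, which is flag. So Theorem \ref{thm:toric}(2) describes all the $\aone$-homotopy sheaves of $X$, with
\[
\prod_{n\ge2}(1-t^n)^{D_n}=(1+t)^\ell(1-\ell t+t^2).
\]
For a smooth cubic surface, $D_2=27$ and $D_3=105$.
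\end{ex}

\begin{ex}\label{ex:notnil}
Let $k=\mathbb C$, and suppose that some ray $v$ of $X$ is non-adjacent to two others. This happens for the blow-up of $\mathbb P^2$ at two points. Apply Proposition \ref{prop:tower} to $K'$, adding $v$ last. We find that $\pi_1(X)$ contains $\pi_1(\Sigma A)$, where $A$ has at least two summands $S$ and $S'$.

Take a symbol $x$ of $S$ and symbols $y_1,\dots,y_r$ of $S'$, with all entries algebraically independent over $\mathbb Q$. Apply the homomorphism \eqref{eq:magnus} to the commutator $[\dots[x,y_1],\dots,y_r]$. The component of the result indexed by $S\wedge S'^{\wedge r}$ is the product $\bar x\bar y_1\cdots\bar y_r$. Its image in the Milnor K-theory of $\mathbb C$ is a symbol with algebraically independent entries, and so is non-zero. Thus $\pia_1(X)(\mathbb C)$ is not nilpotent, and the integer $n$ of Theorem \ref{thm:nil} cannot be chosen independently of $g$.
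\end{ex}

For nilpotent topological spaces, homology detects weak equivalences. Theorem \ref{thm:nil} suggests a motivic analogue, but the lack of a uniform bound prevents us from deducing it.

\begin{question}
Let $f:X\to Y$ be a map of smooth $\aone$-connected varieties in characteristic zero. Suppose that $f$ induces an isomorphism of Voevodsky motives, and a homotopy equivalence $X(R)\to Y(R)$ for every real closure $R$. Must $f$ be an $\aone$-weak equivalence?
\end{question}

\begin{footnotesize}
\begin{thebibliography}{ABEH}
\bibitem[ABEH]{ABEH} A. Asok, T. Bachmann, E. Elmanto, M. J. Hopkins, \emph{Unstable motivic and real-\'etale homotopy theory}, arXiv:2501.15651.
\bibitem[AD]{AD} A. Asok, B. Doran, \emph{$\aone$-homotopy groups, excision, and solvable quotients}, Adv. Math. 221 (2009).
\bibitem[AFH]{AFH} A. Asok, J. Fasel, M. J. Hopkins, \emph{Localization and nilpotent spaces in $\aone$-homotopy theory}, Compos. Math. 158 (2022).
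\bibitem[AM]{AM} A. Asok, F. Morel, \emph{Smooth varieties up to $\aone$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011).
\bibitem[Bac]{Bac} T. Bachmann, \emph{Strongly $\aone$-invariant sheaves (after F. Morel)}, arXiv:2406.11526.
\bibitem[Cho]{Cho} U. Choudhury, \emph{Connectivity of motivic $H$-spaces}, Algebr. Geom. Topol. 14 (2014).
\bibitem[Coh]{Coh} F. R. Cohen, \emph{On combinatorial group theory in homotopy}, Contemp. Math. 188 (1995).
\bibitem[Cox]{Cox} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995).
\bibitem[DH]{DH} S. Devalapurkar, P. Haine, \emph{On the James and Hilton--Milnor splittings, and the metastable EHP sequence}, Doc. Math. 26 (2021).
\bibitem[Hor]{Hor} W. Hornslien, \emph{Polyhedral products in abstract and motivic homotopy theory}, arXiv:2406.13540.
\bibitem[Hoy]{Hoy} M. Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).
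\bibitem[Mil]{Mil} J. Milnor, \emph{Algebraic K-theory and quadratic forms}, Invent. Math. 9 (1970).
\bibitem[Mor05]{Mor05} F. Morel, \emph{The stable $\aone$-connectivity theorems}, K-Theory 35 (2005).
\bibitem[Mor12]{Mor12} F. Morel, \emph{$\aone$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\aone$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[S1]{S1} \emph{The first nonvanishing homotopy of motivic spheres: nonabelian cases via combinatorial group theory}, arXiv:2612.45327.
\bibitem[S2]{S2} \emph{Unstable homotopy sheaves of motivic spheres of simplicial dimension one}, arXiv:2612.28733.
\bibitem[Sta]{Sta} L. Stanton, \emph{Loop space decompositions of moment-angle complexes associated to flag complexes}, arXiv:2306.12814.
\bibitem[Vyl]{Vyl} F. Vylegzhanin, \emph{Loop homology of moment-angle complexes in the flag case}, arXiv:2403.18450.
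\bibitem[Wen]{Wen} M. Wendt, \emph{On the $\aone$-fundamental groups of smooth toric varieties}, Adv. Math. 223 (2010).
\bibitem[WW]{WW} K. Wickelgren, B. Williams, \emph{The simplicial EHP sequence in $\aone$-algebraic topology}, Geom. Topol. 23 (2019).
\end{thebibliography}
\end{footnotesize}

\end{document}
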